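\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\w}{\mathbf w}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fj}{\mathfrak j}
\newcommand{\wt}{\widetilde}
\newcommand{\Sym}{\mathrm{Sym}^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Rankin-Selberg integrals for local symmetric square factors on $GL(n)$ modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

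\begin{abstract}
Let $\pi$ be a representation of $GL(n)$ over a $p$-adic field, induced in any order from irreducible generic representations, with coefficients in $\mathbb C$ or in $\overline{\mathbb F}_\ell$, $\ell\nmid 2p$. We prove that the greatest common divisor of its local symmetric square integrals is the Artin symmetric square $L$-function of its parameter. The parameter carries a general Deligne operator compatible with the order of induction, and modulo $\ell$ this operator need not be nilpotent. There is no restriction on $n$, on $p$, or on the cardinality of the residue field modulo $\ell$. The formula is false for $\ell=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ whose residue field has $q$ elements. For $p$ odd, Jo \cite{Jo} showed that the symmetric square $L$-function of an irreducible complex representation of $GL_2(F)$, defined by local integrals, is the Artin $L$-function of its Langlands parameter. We extend this equality to $GL_n(F)$, to every $p$, and above all to coefficients of positive characteristic, where both the answer and the proof change. Throughout, $R$ is either $\C$ or $\Fl$ with $\ell\nmid 2p$.

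Let $\pi=\pi_1\times\dots\times\pi_k$ be an $R$-representation of $GL_n(F)$ induced from irreducible generic representations. We call such a $\pi$ \emph{of Whittaker type}. Our integrals are the Laurent series
\begin{equation}\label{zeta}
Z(Y;W,Q,Q')=\int_{N_n\backslash GL_n(F)}W(g)\,Q(g)\,Q'\begin{pmatrix}g&\\&1\end{pmatrix}|\det g|^{-1/4}\,Y^{\val\det g}\,dg .
\end{equation}
Here $W$ is a Whittaker function of $\pi$, and $Q,Q'$ are semi-Whittaker functions of exceptional representations of the double covers of $GL_n(F)$ and $GL_{n+1}(F)$. We always write $X=Y^2$; over $\C$ one has $X=q^{-s}$.

Let $M_i$ be the semisimple representation of the Weil group $W_F$ attached to the supercuspidal support of $\pi_i$, and put $M=\bigoplus M_i$. Let $I_F$ be the inertia group, $\Fr$ a geometric Frobenius, and $\nu$ the unramified character with $\nu(\Fr)=q^{-1}$. A \emph{Deligne operator} on a representation $V$ of $W_F$ is an endomorphism $U$ with $wUw^{-1}=\nu(w)U$ for $w\in W_F$. It acts on tensors by $U\otimes1+1\otimes U$. We put
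\[
E(X,(V,U))=\det\bigl(1-X\Fr\mid(\ker U)^{I_F}\bigr),\qquad L(X,(V,U))=E(X,(V,U))^{-1},
\]
and omit $U$ when it is zero. Let $\fu(\pi)$ be the vector space of Deligne operators on $M$ preserving every $M_i\oplus\dots\oplus M_k$. By semicontinuity of rank on each generalized eigenspace of $\Fr$, the polynomial $E(X,\Sym(M,U))$ is constant on a dense Zariski open subset of $\fu(\pi)$, and its value there divides all its other values. We call such $U$ \emph{general}.

\begin{main}[The equality]\label{A}
Let $\pi$ be an $R$-representation of $GL_n(F)$ of Whittaker type, and let $U\in\fu(\pi)$ be general. The integrals \eqref{zeta} span a fractional ideal of $R[Y^{\pm1}]$, and its normalized generator is
\[
L(X,\pi,\Sym)=L(X,\Sym(M,U)).
\]
\end{main}

The case $k=1$ covers every irreducible generic representation. If $R=\C$ and $\pi$ is a standard module, then $(M,U)$ is the parameter of its Langlands quotient, because segments in Langlands order have no nontrivial extensions. The theorem therefore covers every irreducible complex representation, with the convention of \cite{Jo} for nongeneric ones. Modulo $\ell$ we do not single out standard modules; the theorem applies to any choice of Whittaker type.

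For an example, let $q$ have order $n$ in $\Fl^\times$, and let $\pi$ be the cuspidal representation with $M=1\oplus\nu\oplus\dots\oplus\nu^{n-1}$. A general $U$ has eigenvalues $\lambda q^j$, $j\in\mathbb Z/n$, and $\Fr$ permutes a basis of eigenvectors cyclically. Hence $L(X,\pi,\Sym)$ is $(1-X^{n/2})^{-1}$ for even $n$ and $1$ for odd $n$. Since $L(X,\pi\times\pi)=1$ by \cite{KM17}, the factorization of $L(\pi\times\pi)$ into exterior and symmetric squares breaks down modulo $\ell$, already for $n=2$.

The prime $\ell=2$ must be excluded. If $n=1$ and $q\equiv1\pmod 4$, the trivial character modulo $2$ lifts to a character with ramified square. Its integrals are then Laurent polynomials, whereas $U$ acts on $\Sym M$ by $2U=0$ and the Artin factor is $(1-X)^{-1}$.

Our second result, used in proving the first, involves transforms $W\mapsto\wt W$ and $Q\mapsto\widehat Q$ defined in Section \ref{s2}.

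\begin{main}[The functional equation]\label{B}
For $\pi$ as above there is a unit $\epsilon$ of $R[Y^{\pm1}]$ such that, for all $W,Q,Q'$,
\[
\frac{Z(q^{-1/2}Y^{-1};\wt W,\widehat Q,\widehat Q')}{L(qX,\Sym M)}=\epsilon\,\frac{Z(Y;W,Q,Q')}{L(X,\Sym M)}.
\]
\end{main}

We do not determine the unit $\epsilon$.

The integral representation is due to Bump and Ginzburg \cite{BG} and Takeda \cite{Ta}. Yamana \cite{Ya} defined its greatest common divisor by means of good sections and computed it for complex discrete series. Integrating \eqref{zeta} first over the squares of the center turns $Q'$ into a section of an induced representation and gives integrals of their form. Thus the exceptional representation of rank $n+1$ takes the place of the good sections, and unlike them it has an evident reduction modulo $\ell$. Its use as a space of functions on the smaller group goes back, for $n=2$, to \cite{FKS}. By Theorem \ref{A}, the two families generate the same ideal in the cases computed in \cite{Jo,Ya}.

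Modular $L$-functions of pairs were computed for generic representations by Kurinczuk and Matringe \cite{KM17,KM21}. We owe to them the comparison of several lifts and the use of non-nilpotent Deligne operators. Droschl \cite{Dr} studied pairs of modular standard modules through generic extensions. We know of no earlier treatment of the symmetric square modulo $\ell$.

Over $\C$ we use derivatives and deformation, as in \cite{CPS,Jo}, together with Kaplan's classification of distinguished representations \cite{Kap}. Reducing well-chosen families of lifts then bounds the modular poles from above. The main difficulty is to produce the poles. The classical argument of \cite{JPSS,CPS} orders segments by real exponents, and no such order exists modulo $\ell$. We show instead that certain equivariant cycle classes on the variety of pairs $(U,\phi)$, with $\phi$ a symmetric tensor killed by $U$, are realized by zeta integrals. The operations on cycles are those of Joseph and Hotta \cite{Ho}, which also underlie the polynomial representation of quiver Hecke algebras \cite{VV}.

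Section \ref{s2} sets up the integrals, and Section \ref{s3} treats complex families. Section \ref{s4} proves Theorem \ref{B} and the upper bound for the poles. Section \ref{s5} proves the lower bound.

\section{The Integrals and Their Coefficients}\label{s2}

\subsection{Whittaker spaces}
Put $G_r=GL_r(F)$, embedded in $G_{r+1}$ as the upper left block. Let $B_r=T_rN_r$ be the upper triangular Borel subgroup, $P_r$ the mirabolic subgroup, and $N_{j,r-j}$ the unipotent radical of type $(j,r-j)$. Fix a uniformizer $\varpi$ and a nontrivial character $\psi$ of $F$, viewed as usual as a character of $N_r$. We also write $\nu=|\det|$.

If $R=\Fl$, we identify $\C$ with $\overline{\mathbb Q}_\ell$ and let $\Lambda$ be its valuation ring, so that $\psi$ and $q^{1/4}$ reduce to $R$. If $R=\C$, we put $\Lambda=\C$, and lifting and reduction are the identity. Haar measures give open compact pro-$p$ subgroups a volume in $p^{\mathbb Z}$, so integration commutes with reduction.

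A \emph{Whittaker space} over a commutative $\Lambda$-algebra $A$ is an $A[G_r]$-module of smooth $A$-valued $\psi$-Whittaker functions. Its twist by $t^{\val\det}$, for $t\in A^\times$, is written $\W\{t\}$. The product $\W_1\times\W_2$ is the space of Jacquet integrals of the normalized induced representation. (The integral is defined on sections supported in the open cell and extends uniquely to a Whittaker functional; see \cite{BZ} and \cite[III.1]{Vi96}.) The product is associative and preserves inclusions. It commutes with scalar multiplication, and with taking the $A'$-span of the image under a homomorphism $A\to A'$.

Let $w_r$ be antidiagonal with alternating entries $\pm1$, and put $\wt W(g)=W(w_r{}^tg^{-1})$. This operation preserves Whittaker spaces and reverses products. On irreducible complex representations it gives the contragredient.

For a semisimple $R$-representation $M$ of $W_F$, let $\St(M)$ be the unique irreducible generic representation whose supercuspidal support corresponds to $M$ \cite{Vi01}, and let $\W(M)$ be its Whittaker model. A \emph{segment} is a sequence $(\rho,\nu\rho,\dots,\nu^{l-1}\rho)$ with $\rho$ irreducible. We also regard it as the direct sum of its terms, with the shift as Deligne operator. If $R=\Fl$, a \emph{cycle} is the sum of the finitely many distinct twists $\nu^i\rho$. There are no cycles over $\C$. We use the following facts; see \cite{Ze,Vi96,Vi01,MS} and the summary in \cite[\S2]{KM17}.

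\begin{itemize}
\item[(W1)] Write $M=M^b\oplus\bigoplus C_j^{\oplus m_j}$, where the $C_j$ are distinct cycles and $M^b$ contains no cycle. Then $\St(M)$ is the product, in any order, of $\St(M^b)$ and the $\St(C_j^{\oplus m_j})$. Moreover $M^b$ is a sum of pairwise unlinked segments, and if $\rho_1,\dots,\rho_l$ lists these segments one after another, then $\W(M^b)=\W(\rho_1)\times\dots\times\W(\rho_l)$. For irreducible $\rho,\rho'$, the product $\St(\rho)\times\St(\rho')$ is irreducible unless $\rho'\simeq\nu^{\pm1}\rho$.
\item[(W2)] For an integral irreducible complex representation $\tilde\rho$ of $W_F$, the $\Lambda$-valued functions in $\W(\tilde\rho)$ form a lattice $\W_\Lambda(\tilde\rho)$ with irreducible reduction. If $\bigoplus\tilde\rho_i$ has semisimplified reduction $M$, the reduction of the product of the $\W_\Lambda(\tilde\rho_i)$ contains $\W(M)$, since $\St(M)$ is its only generic constituent. Likewise $\W(M\oplus M')\subset\W(M)\times\W(M')$.
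\end{itemize}

To an ordered decomposition $M=M_1\oplus\dots\oplus M_k$ we attach $A=R[t_1^{\pm1},\dots,t_k^{\pm1}]$ and
\begin{equation}\label{family}
\begin{gathered}
\W_t=\W(M_1)\{t_1\}\times\dots\times\W(M_k)\{t_k\},\\
E_t(X)=\prod_iE(t_i^2X,\Sym M_i)\prod_{i<j}E(t_it_jX,M_i\otimes M_j).
\end{gathered}
\end{equation}
If $\rho$ is irreducible, $\rho|_{I_F}$ is a sum of $f=f(\rho)$ distinct irreducible representations, permuted cyclically by $\Fr$. So for irreducible $\rho,\rho'$, each of $(\rho\otimes\rho')^{I_F}$ and $(\Sym\rho)^{I_F}$ is either zero or a sum of cyclically permuted lines. In the nonzero cases,
\begin{equation}\label{shape}
E(X,\rho\otimes\rho')=1-cX^f,\qquad E(X,\Sym\rho)=1-cX^f\ \text{ or }\ 1-cX^{f/2},
\end{equation}
and $c=1$ exactly when there is a nonzero $W_F$-invariant.

\subsection{Exceptional representations}
Let $\wt G_r$ be the double cover defined by the block-compatible cocycle of \cite{BLS}, with section $\mathfrak s$. Unipotent subgroups lift canonically. An \emph{exceptional representation} $\theta$ of rank $r$ \cite{KP} is the irreducible subrepresentation of the normalized principal series induced from an irreducible genuine representation of $\wt T_r$ on which each $\mathfrak s(a^2)$, $a\in T_r$, acts by $\delta_{B_r}^{-1/4}(a^2)$. The following facts are in \cite[\S5]{Kab01}, completed for $p=2$ in \cite{Kap,Ya}. Derivatives of $\theta$ are normalized and taken with respect to $\psi^{-1}$.

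\begin{itemize}
\item[(E1)] For even $r$ there is one exceptional representation. For odd $r$ they form one orbit under twists by quadratic characters of the determinant.
\item[(E2)] The unnormalized Jacquet module $\theta_{N_{j,r-j}}$ is irreducible. Thus $z_j=\mathfrak s(\mathrm{diag}(\varpi^21_j,1_{r-j}))$ acts on it by $\delta_{B_r}^{1/4}(z_j)$, for $1\le j\le r$.
\item[(E3)] We have $\theta^{(1)}\simeq\nu^{-1/4}\Theta$, with $\Theta$ a nonzero finite direct sum of exceptional representations; $\theta^{(2)}\simeq\nu^{-1/2}\theta''$, with $\theta''$ exceptional; and $\theta^{(j)}=0$ for $j\ge3$.
\end{itemize}

By (E3), $\theta$ has up to scalars one nonzero functional $\lambda$ transforming under $N_r$ by
\[
\psi^{-1}(u_{r-1,r}+u_{r-3,r-2}+\cdots).
\]
The functions $Q_v(g)=\lambda(\theta(g)v)$ form the semi-Whittaker model $\Q(\theta)$. Restriction to $\wt G_{r-2}$ maps it onto $\nu^{1/2}\Q(\theta'')$.

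By (E2), for $Q\in\Q(\theta)$ and $a\in\wt T_r$ we have
\begin{equation}\label{asym}
Q(az_j)=\delta_{B_r}^{1/4}(z_j)Q(a)
\end{equation}
for all $a$ if $j\equiv r\pmod 2$, and for $|a_j/a_{j+1}|$ small otherwise. In the latter case $Q(a)=0$ for $|a_j/a_{j+1}|$ large. Hence $Q$ takes finitely many values up to roots of unity and powers of $q^{1/4}$, and every nonzero $Q$ has a $\Lambda$-valued multiple with nonzero reduction. We let $\Q_R(\theta)\neq0$ be the space of reductions of the $\Lambda$-valued members of $\Q(\theta)$.

\begin{lemma}\label{hat}
Let $*$ be an automorphism of $\wt G_r$ lifting $g\mapsto{}^tg^{-1}$. Then $\theta^*=\theta\circ*$ is exceptional. Its semi-Whittaker functional can be normalized so that the function $\widehat Q_v\in\Q(\theta^*)$ attached to $v$ is $\Lambda$-valued if and only if $Q_v$ is. Consequently $Q\mapsto\widehat Q$ induces a bijection $\Q_R(\theta)\to\Q_R(\theta^*)$.
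\end{lemma}

\begin{proof}
The automorphism $g\mapsto w_rg^*w_r^{-1}$ preserves $\wt B_r$, $\wt T_r$ and $\delta_{B_r}$. It also preserves the group of all $\mathfrak s(a^2)$, which is generated by the squares of lifts of diagonal matrices with one entry different from $1$. So $\theta^*$ is exceptional.

Label characters of $N_r$ by compositions of $r$, the character being $\psi^{-1}$ on the simple roots inside each block and trivial on the others. The functional $\lambda\circ\theta(w_r)$ on $\theta^*$ has the composition of $\lambda$ reversed, and it defines the same integral vectors as $\lambda$. This settles the case of even $r$.

For $r=2m+1$ we pass between $(2^i,1,2^{m-i})$ and $(2^{i+1},1,2^{m-i-1})$ by the standard exchange of roots. Use indices $1,2,3$ for the $3\times3$ block in which these differ, with root subgroups $u_{ij}(F)$. Take coinvariants for the common character on the subgroup of $N_r$ that is the identity in this block. By (E3), the resulting representation of the block has no Whittaker functional. A functional of type $(1,2)$ on it is therefore the same as one that is $u_{13}(F)$-invariant and $\psi^{-1}$-equivariant under $u_{23}(F)$, and similarly for type $(2,1)$. After conjugation by transpositions, the two types become functionals $\mu$ and $\mu'$ that are $\psi^{-1}$-equivariant under $u_{13}(F)$, and invariant under $u_{23}(F)$ and $u_{12}(F)$ respectively. By the commutator relation and Fourier inversion, they correspond through
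\[
\mu'(v)=\int_F\mu(u_{12}(x)v)\,dx,\qquad \mu(v)=p^c\int_F\mu'(u_{23}(y)v)\,dy
\]
for an integer $c$. Both integrands are locally constant with compact support. So $\mu$ is $\Lambda$-valued on all translates of a vector if and only if $\mu'$ is.
\end{proof}

\subsection{The fractional ideal}
A \emph{theta datum} $\vartheta$ of rank $n$ is a pair of nonzero subrepresentations of $\Q_R(\theta)$ and $\Q_R(\theta')$, where $\theta,\theta'$ are exceptional of ranks $n,n+1$. We prove the theorems for $Q,Q'$ ranging over any theta datum, so the $L$-function does not depend on this choice. Fix a lift $*$ on $\wt G_{n+1}$, which exists by \cite{Kab99}, and use its restriction on $\wt G_n$. Lemma \ref{hat} then gives a permutation $\vartheta\mapsto\widehat\vartheta$ of the theta data of rank $n$.

The product $QQ'$ is a $\psi^{-1}$-Whittaker function on $G_n$. It vanishes unless the last row $e_ng$ lies in a compact subset of $F^n$. So for a Whittaker space $\W$ over an $R$-algebra $A$, the integrals \eqref{zeta} lie in $A((Y))$, each coefficient being a finite sum. Let $\I(\W,\vartheta)$ be their $A[Y^{\pm1}]$-span. The next lemma adapts \cite[\S9]{JPSS}.

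\begin{lemma}\label{hered}
Let $\W_1,\W_2$ be Whittaker spaces over $A$ on $G_{n-m}$ and $G_m$, with $m<n$, and suppose that $W_1(1)=1$ for some $W_1\in\W_1$. For every $\vartheta$ there is a theta datum $\vartheta_2$ of rank $m$ with
\[
\I(\W_2,\vartheta_2)\subset\I(\W_1\times\W_2,\vartheta).
\]
In particular $(m=0)$, we have $1\in\I(\W_1,\vartheta)$.
\end{lemma}

\begin{proof}
Let $\I_j$ be the span of the integrals of $WQQ'\nu^{j-n-1/4}Y^{\val\det}$ over $N_j\backslash G_j$. Averaging over $N_{j,1}$ the function $W$ if $j<n$, or $Q'$ if $j=n$, multiplies the integrand by an arbitrary Schwartz function of $e_jg$. Take the characteristic function of $e_jK$, for a small congruence subgroup $K$ fixing the original integrand. The integral over $N_j\backslash P_jK$ is a power of $p$ times the corresponding integral of level $j-1$. Hence $\I_{j-1}\subset\I_j$.

Restrict the two members of $\vartheta$ to ranks $m$ and $m+1$, according to parity. This takes $n-m$ steps of size two in total, so it gives a theta datum $\vartheta_2$ and a factor $\nu^{(n-m)/2}$. Next let $\varphi$ be a Schwartz function on $m\times(n-m)$ matrices, and $W_2\in\W_2$. The section $\varphi\otimes W_1\otimes W_2$ on the open cell has Jacquet integral
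\[
W(g)=\nu(g)^{(n-m)/2}W_2(g)\int\varphi(x)\psi^{-1}((gx)_{m1})\,dx\qquad(g\in G_m).
\]
We can make the last integral equal to $1$ for $e_mg$ in any given compact set, hence on the support of the semi-Whittaker function of rank $m+1$. The two factors $\nu^{(n-m)/2}$ cancel $\nu^{m-n}$. So $\I(\W_2,\vartheta_2)\subset\I_m\subset\I_n$.
\end{proof}

\section{Derivatives and Complex Families}\label{s3}

In this section $R=\C$.

\subsection{Derivatives and distinction}
An irreducible representation $\sigma$ of $G_j$, $j\ge1$, is \emph{distinguished} if $\sigma\otimes\theta_1\otimes\theta_2$ has a nonzero invariant form for some exceptional $\theta_1,\theta_2$ of rank $j$. Its central character is then unitary. We need the following case of \cite[Theorem 1.1]{Kap}, whose $L$-function is the Artin one by \cite{He}; see also \cite{Ya}.

\begin{theorem}[Kaplan]\label{kap}
Let $\rho_1,\dots,\rho_l$ be irreducible, and suppose that $\St(\rho_1)\times\dots\times\St(\rho_l)$ is irreducible. This product is distinguished if and only if the $\rho_i$ can be grouped into pairs $\{\rho,\rho^\vee\}$ and single terms $\rho$ with $(\Sym\rho)^{W_F}\ne0$.
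\end{theorem}

View $\Sigma=\nu^{-1/4}\theta\otimes\theta'$ as a representation of $P_{n+1}$, with $N_{n,1}$ acting trivially on $\theta$. By (E3), $\theta'|_{\wt P_{n+1}}$ has the submodule $\Phi^+\theta''$ and the quotient $\nu^{1/4}\Theta$. Here $\Phi^+$ is the normalized functor of \cite{BZ}, and $\theta''$ and $\Theta$ are inflated to mirabolic subgroups. Tensoring gives
\[
0\to\Phi^+(\nu^{-1/4}\theta''\otimes\theta)\to\Sigma\to\theta\otimes\Theta\to0 .
\]
The argument of $\Phi^+$ is the analogue of $\Sigma$ for $n-1$. By iteration, $\Sigma$ contains $\Gamma=\mathrm{c\text{-}ind}_{N_{n+1}}^{P_{n+1}}\psi^{-1}$, and $\Sigma/\Gamma$ has a filtration with quotients $(\Phi^+)^{n-j}(\theta_j\otimes\Theta_j)$, $1\le j\le n$. Here $\theta_j$ is exceptional of rank $j$ and $\Theta_j$ is a finite sum of such representations.

The product of the semi-Whittaker functionals is the Whittaker functional of $\Sigma$. So under $Q\otimes Q'\mapsto\nu^{-1/4}QQ'$, the space $\Gamma$ maps onto the $\psi^{-1}$-Whittaker functions on $G_n$ with compact support modulo $N_n$. Put $\mathcal H(\pi)=\Hom_{G_n}(\pi\otimes\Sigma,\C)$.

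\begin{lemma}\label{filt}
Let $\pi$ be of Whittaker type.
\begin{enumerate}
\item If no $\pi^{(i)}$ with $0\le i<n$ has a distinguished subquotient, then $\mathcal H(\pi)$ restricts injectively to $\pi\otimes\Gamma$, and $\dim\mathcal H(\pi)\le1$.
\item If $\pi$ is irreducible and distinguished, some nonzero element of $\mathcal H(\pi)$ vanishes on $\pi\otimes\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Frobenius reciprocity and \cite[Proposition 3.7]{BZ} give
\[
\Hom_{G_n}\bigl(\pi\otimes(\Phi^+)^{n-j}(\theta_j\otimes\Theta_j),\C\bigr)=\Hom_{G_j}(\pi^{(n-j)}\otimes\theta_j\otimes\Theta_j,\C),
\]
and they show that $\Hom_{G_n}(\pi\otimes\Gamma,\C)$ is dual to the line $\pi^{(n)}$. This proves (1).

If $n$ is odd, then $\theta'$, and hence $\Theta$, is stable under quadratic twists. So by (E1), for either parity, $\theta\otimes\Theta$ has every $\theta_1\otimes\theta_2$ as a summand. This proves (2).
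\end{proof}

\subsection{Denominators and the functional equation}

\begin{proposition}\label{FEC}
Consider \eqref{family} with all $M_a=\rho_a$ irreducible. There is a unit $\epsilon$ of $A[Y^{\pm1}]$ such that, for all $W\in\W_t$ and all $Q,Q'$,
\begin{equation}\label{FE}
E_t(qX)\,Z(q^{-1/2}Y^{-1};\wt W,\widehat Q,\widehat Q')=\epsilon\,E_t(X)\,Z(Y;W,Q,Q')\in A[Y^{\pm1}].
\end{equation}
\end{proposition}

\begin{proof}
Write $\pi_{t,Y}$ for the product of the $\St(\rho_a)$ twisted by $(t_aY)^{\val\det}$.

\emph{Step 1: a common denominator.} For $\emptyset\ne J\subset\{1,\dots,k\}$, put
\[
x_J=\prod_{a\in J}\det\rho_a(\Fr)^2\,(t_aY)^{2\dim\rho_a}.
\]
By the Iwasawa decomposition, $Z$ is a finite linear combination of series $\sum_{m\in\mathbb Z^n}h(m)$. Here $h(m)$ is the value at $z_1^{m_1}\cdots z_n^{m_n}$ of $\delta_{B_n}^{-1}$ times the integrand, for translates of $W,Q,Q'$. It vanishes if some $m_j$ is very negative.

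Let $m_j$ be large, independently of the other indices. By \eqref{asym}, translation by $z_j$ multiplies $\nu^{-1/4}QQ'$ by $\delta_{B_n}^{1/2}(z_j)$. The geometric lemma for the Jacquet module along $N_{j,n-j}$ then shows that $h$ satisfies a linear recurrence in $m_j$, with characteristic roots the $x_J$ such that $\sum_{a\in J}\dim\rho_a=j$. Hence $DZ\in A[Y^{\pm1}]$ for $D=\prod_J(1-x_J)$. This polynomial is squarefree. Let $D_0\mid D$ be the least common denominator of all the $Z$.

\emph{Step 2: $D_0$ divides $E_t$.} Take a general point of a component of $D_0=0$. No ratio $t_a/t_b$ with $a\neq b$ is constant on this component, so all subproducts of $\pi_{t,Y}$ are irreducible. They are the subquotients of its derivatives. Evaluating $D_0Z$ gives a nonzero element of $\mathcal H(\pi_{t,Y})$. It vanishes on $\pi_{t,Y}\otimes\Gamma$, where $Z$ is a Laurent polynomial. By Lemma \ref{filt}, some subproduct is distinguished, and Theorem \ref{kap} gives $E_t(X)=0$.

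\emph{Step 3: $E_t$ divides $D_0$.} By \eqref{shape}, $E_t$ is squarefree. Suppose that $D_0\neq0$ at a general point of a component of $E_t=0$. There $\pi_{t,Y}$ is irreducible, of the form $\pi'\times\sigma$. Here either $\sigma=\St(\rho)$ with $(\Sym\rho)^{W_F}\neq0$, or $\sigma=\St(\rho)\times\St(\rho^\vee)$. In the second case $\rho$ runs through all its unramified twists along the component, so we may assume that $\nu^{1/2}\rho$ and $\nu^{1/2}\rho^\vee$ have nonunitary determinants.

By Lemma \ref{hered}, the integrals of $\sigma$ for some theta datum are regular at $Y=1$. They define an element of $\mathcal H(\sigma)$ that is nonzero on $\sigma\otimes\Gamma$. Since $\sigma$ is distinguished, Lemma \ref{filt}(2) gives $\dim\mathcal H(\sigma)\ge2$. On the other hand, $*$ identifies $\mathcal H(\sigma)$ with the space $\mathcal H(\nu^{1/2}\sigma^\vee)$ formed from $\theta^*,\theta'^*$. This has dimension at most $1$ by Lemma \ref{filt}(1), because none of the relevant subquotients has unitary central character. This is a contradiction.

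\emph{Step 4.} Thus $D_0=E_t$. Since $1\in\I(\W_t,\vartheta)$, the Laurent polynomials $E_tZ$ have no common factor. The same holds for the left sides of \eqref{FE}: apply the above to the contragredient family, and note that $E(q^{-1}X^{-1},V^\vee)$ and $E(qX,V)$ differ by a unit. At a general point both sides of \eqref{FE} define elements of $\mathcal H(\pi_{t,Y})$, which has dimension at most $1$. So they are proportional by a rational function independent of $W,Q,Q'$. As neither side has a common factor, this function is a unit.
\end{proof}

A \emph{partition into segments} of a sequence $(\rho_1,\dots,\rho_k)$ is a partition into subsequences $\Delta_c$, not necessarily consecutive, each of which is a segment.

\begin{proposition}\label{seg}
Given such a partition, specialize $t_a$ to a variable $t_c$ for $\rho_a\in\Delta_c$. Then every integral becomes a Laurent polynomial after multiplication by
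\begin{equation}\label{segden}
\prod_cE(t_c^2X,\Sym\Delta_c)\prod_{c<d}E(t_ct_dX,\Delta_c\otimes\Delta_d),
\end{equation}
where each segment carries its shift operator.
\end{proposition}

\begin{proof}
Let $E'$ denote \eqref{segden}. We must show that $E_t$ divides $E'\cdot E_tZ$. The extreme coefficients of $E_t$ in $Y$ are units, so by division with remainder it suffices to check this for a Zariski dense set of $t$.

Choose $t$ such that each twisted segment corresponds to a unitary discrete series, and such that terms of different twisted segments never differ by $\nu^{\pm1}$. Such terms commute in the product. Hence $\W_t$ specializes to the Whittaker model of an irreducible tempered representation $\pi$.

If the integrals of $\pi$ have a pole at $Y=y$, their leading coefficient is a nonzero element of $\mathcal H(\pi\otimes y^{\val\det})$ vanishing on $\pi\otimes\Gamma$. The central characters $\omega$ of the subquotients of the derivatives of $\pi$ satisfy $|\omega(\varpi)|\le1$ \cite{Ze}. So $|y|\ge1$ by Lemma \ref{filt}(1). Likewise the dual integrals in \eqref{FE} have poles only in $|Y|\le q^{-1/2}$.

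Up to a unit, the ratio $E(X,V)/E(q^{-1}X^{-1},V^\vee)$ of a complex Weil-Deligne representation $V$ does not depend on its operator. So \eqref{FE} expresses $E'Z$ as a Laurent polynomial times a dual integral. The two regions are disjoint, and $E'Z$ has no poles.
\end{proof}

\section{Lifting and Specialization}\label{s4}

\subsection{Lifts and cycles}
In this subsection $R=\Fl$. We recall the minimally ramified lifts of \cite[\S2.4.4]{CHT}. Let $I'$ be the kernel of $I_F\to\mathbb Z_\ell(1)$, a group of pro-order prime to $\ell$. Let $\rho$ be irreducible, let $\tau$ be a constituent of $\rho|_{I'}$, and let $W_K$ be the stabilizer of $\tau$. The group $I_K$ is normal in $W_F$. The unique lift of $\tau$ to $\Lambda$ extends uniquely to $I_K$ with determinant of order prime to $\ell$. It extends further to a representation $\tilde\tau$ of $W_K$, with reduction again denoted $\tau$, such that $\tilde\rho=\Ind_{W_K}^{W_F}\tilde\tau$ lifts $\rho$.

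The constituents $\Ind_{I_K}^{I_F}g\tilde\tau$ of $\tilde\rho|_{I_F}$ have irreducible reductions. Representations of this form are determined by their restrictions to $I'$, and their duals have the same form. So $f(\tilde\rho)=f(\rho)$, and $(\tilde\rho\otimes\tilde\rho')^{I_F}$ reduces onto $(\rho\otimes\rho')^{I_F}$. The same holds for the direct summand $\Sym\tilde\rho$. Thus, \emph{for these lifts, the polynomials $E_t$ commute with reduction}.

Let $C$ be the cycle containing $\rho$, and let $W_{K'}$ be the kernel of $\nu:W_K\to R^\times$. Since $\nu^i\rho\simeq\rho$ if and only if $\nu^i$ is trivial on $W_K$, we have
\[
C=\Ind_{W_{K'}}^{W_F}\tau=\bigoplus_{g\in W_F/W_{K'}}g\tau .
\]
Let $U_C$ act on $g\tau$ by $\nu(g)^{-1}$. It is an invertible semisimple Deligne operator, and the pair $(C,U_C)$ is irreducible. Put $E_C(X)=E(X,\Sym(C,U_C))$.

\begin{lemma}\label{cycle}
\begin{enumerate}
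\item The polynomials $E_C(X)$ and $E_C(qX)$ are coprime, and their ratio equals $E(X,\Sym C)/E(qX,\Sym C)$.
\item There is an irreducible lift $\wt C$ of $C$, having no $I_F$-constituent in common with $\tilde\rho$, such that the reduction of $E(X,\Sym\wt C)$ divides $E_C(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $(\Sym C)^{I_F}$ is the direct sum of the kernel and the image of $U_C$. On the image, $\Fr$ is conjugate to $q\Fr$. This gives the ratio.

A common zero would give nonzero symmetric tensors $\phi,\phi'$ killed by $U_C$, on which $W_F$ acts by characters $\chi$ and $\nu\chi$. As maps $C^\vee\to C$ they are invertible, by irreducibility. Then $\phi'\phi^{-1}$ is a Deligne operator commuting with $U_C$, hence a multiple of $U_C$ by Schur's lemma. So $\phi'$ is a multiple of $(U_C\otimes1)\phi=-(1\otimes U_C)\phi$, which is antisymmetric. This is impossible since $\ell\ne2$.

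(2) The residue field of $K'$ has cardinality $1$ modulo $\ell$, so $W_{K'}$ has a ramified character $\xi$ of order $\ell$. Put $\wt C=\Ind_{W_{K'}}^{W_F}(\tilde\tau\xi)$. On $I_K=I_{K'}$, the summand indexed by $g$ is $g\tilde\tau\otimes\xi^{1/\nu(g)}$, with exponent in $\mathbb F_\ell^\times$. These summands are distinct from each other and from the constituents of $\tilde\rho|_{I_K}$. This proves the first two claims.

If $(g\tilde\tau\otimes h\tilde\tau)^{I'}\neq0$, then $I_K$ acts trivially on this line, by uniqueness of the extensions to $I_K$. So $I_K$ acts on the corresponding line in $\wt C\otimes\wt C$ by $\xi^{1/\nu(g)+1/\nu(h)}$. The exponent is the eigenvalue of $U_C$ on $g\tau\otimes h\tau$. The saturated sublattice $(\Sym\wt C)^{I_F}$ therefore reduces into the kernel of $U_C$.
\end{proof}

\subsection{General Deligne operators}
A \emph{word} is a sequence $\w=(\rho_1,\dots,\rho_k)$ of irreducible representations with $\nu\rho_a\not\simeq\rho_a$. We write $M_\w=\bigoplus\rho_a$, $\pi_\w=\St(\rho_1)\times\dots\times\St(\rho_k)$, and $\fu_\w=\fu(\pi_\w)$. Let $E_\w(X)$ be $E(X,\Sym(M_\w,U))$ for general $U\in\fu_\w$.

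Let $\pi$ be as in Theorem \ref{A}. Decompose each $M_i$ as in (W1). Let $\w$ be the concatenation of the lists of constituents of the $M_i^b$ given there. Let $C_1,C_2,\dots$ be all the cycles that occur, repeated according to multiplicity.

\begin{lemma}\label{general}
For general $U\in\fu(\pi)$ we have $E(X,\Sym(M,U))=E_\w(X)\prod_jE_{C_j}(X)$. Moreover $\w$ has a partition into segments $\Delta_c$ such that $E_\w(X)=E(X,\Sym\bigoplus\Delta_c)$.
\end{lemma}

\begin{proof}
First consider one $M_i$, split into $M_i^b$ and individual cycles. Give it the operator $U_0$ that is $0$ on $M_i^b$ and $\lambda_jU_{C_j}$ on $C_j$, with general $\lambda_j$. For two different blocks $S,S'$, the commutator with $U_0$ maps $\Hom_{W_F}(S,S')$ injectively to $\Hom_{W_F}(\nu S,S')$, because the spectra are disjoint. It is bijective because one of the blocks is stable under twisting by $\nu$. Computing the differential of the conjugation map at $U_0$, we see that the conjugates of block diagonal operators are dense among the Deligne operators on $M_i$.

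On a cycle, the conjugates of the $\lambda U_C$ are all the invertible Deligne operators. On $M_i^b$, the Deligne operators form the representation space of a union of equioriented quivers of type $A$, and the open orbit is the sum of unlinked segments.

Now take $U$ in a suitable dense open subset of $\fu(\pi)$. Its diagonal blocks have the form just described. Decomposing by the spectrum, we find that $U$ is conjugate to $U'\oplus\bigoplus\lambda_jU_{C_j}$, with $U'\in\fu_\w$ and general $\lambda_j$. Conversely, every such sum belongs to $\fu(\pi)$. It is invertible on the tensor product of a cycle with any other block. The first assertion follows, since general values of $E$ divide all others.

A general $U'\in\fu_\w$ is nilpotent, so $(M_\w,U')$ is a direct sum of segments. The $U'$-stable flags of subrepresentations with successive quotients $\w$ form a nonempty projective variety. The torus scaling the segments has a fixed point on it. Each member of a fixed flag is a sum of final parts of the segments, and this gives the partition.
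\end{proof}

\subsection{Reduction of the integrals}

\begin{proposition}\label{FER}
The assertion \eqref{FE} holds over $R$ for every family \eqref{family} and every theta datum. In particular Theorem \ref{B} holds.
\end{proposition}

\begin{proof}
Replace the constituents of the $M_i$ by their minimally ramified lifts. Apply Proposition \ref{FEC}, giving all constituents of $M_i$ the variable $t_i$. By (W2) and Lemma \ref{hat}, all $W,Q,Q'$ over $R$ have integral lifts, compatibly with the transforms. The unit $\epsilon$ is a monomial times a constant $c$. On each side of \eqref{FE} some integral has nonzero reduction, by Lemma \ref{hered}. Hence $c$ and $c^{-1}$ lie in $\Lambda$, and \eqref{FE} can be reduced.
\end{proof}

\begin{proposition}\label{upper}
In the situation of Theorem \ref{A}, $E(X,\Sym(M,U))\,Z\in R[Y^{\pm1}]$ for every integral $Z$.
\end{proposition}

\begin{proof}
By (W1) and (W2), the Whittaker model of $\pi$ lies in a product of the $\W(C_j)$ and of the $\W(\rho_a)$, the latter occurring in the order of $\w$. Call the $C_j$ and the segments of Lemma \ref{general} the \emph{pieces}. Deform this product using one variable for each piece.

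Lift a segment $(\rho,\nu\rho,\dots)$ to $(\tilde\rho,\nu\tilde\rho,\dots)$. Lift a cycle in either of two ways: to the one-term segment $\wt C$, or to a segment $(\tilde\rho,\nu\tilde\rho,\dots)$ going once around it. For every choice of lifts, (W2) and Proposition \ref{seg} show that the denominator of each integral of the family divides the reduction of \eqref{segden}.

Polynomials with constant term $1$ in different monomials $t_ct_dX$ are coprime. By unique factorization, we may therefore choose the lifts separately for each factor of \eqref{segden}. There are three kinds of factor.
\begin{itemize}
\item A factor involving only segments reduces to a divisor of the corresponding modular factor, because the saturated lattice $(\ker U)^{I_F}$ reduces into the modular one.
\item For the symmetric square of a cycle we use $\wt C$, and get a divisor of $E_C$.
\item For the tensor product of a cycle with another piece, fix a lift of the other piece. Its $I_F$-constituents form a single $W_F$-orbit. The two lifts of the cycle are disjoint on $I_F$, so one of them gives the factor $1$.
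\end{itemize}
Now specialize all the variables to $1$ and apply Lemma \ref{general}.
\end{proof}

\section{Existence of the Poles}\label{s5}

\subsection{Relations among the ideals}
For a family $\W$ as in \eqref{family}, put $\gamma(\W)=E_t(X)/E_t(qX)$. Suppose that $\W=\W_1\times\W_2$ is a product of two such families. Apply Lemma \ref{hered} to $\W$ and to $\wt\W=\wt\W_2\times\wt\W_1$, and use Proposition \ref{FER}. For each $\vartheta$ we obtain $\vartheta_1,\vartheta_2$ with
\begin{equation}\label{LR}
\I(\W,\vartheta)\supset\I(\W_2,\vartheta_2),\qquad\gamma(\W)\,\I(\W,\vartheta)\supset\gamma(\W_1)\,\I(\W_1,\vartheta_1).
\end{equation}
The same holds with the variables specialized to $1$.

Fix a word $\w$, with its family \eqref{family}, and put $f_a=f(\rho_a)$. Let $V_\w$ and $V'_\w$ be the subspaces of $\Sym M_\w$ on which $W_F$ acts by $1$ and by $\nu$. The torus $T=\mathbb G_m^k$ scales the summands of $M_\w$, through characters $u_1,\dots,u_k$. For a representation $S$ of $T$, let $e(S)\in\mathbb Z[u_1,\dots,u_k]$ be the product of its weights.

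Let $A_1$ be the local ring of $A$ at $t=(1,\dots,1)$. Map $\mathbb Z[u]$ to $A_1$ by
\[
u_a\longmapsto\frac{t_a^{f_a}-1}{t_a^{f_a}+1}.
\]
If $f_a=f_b=f$, then $u_a\pm u_b$ is a unit multiple of $1-(t_at_b^{\pm1})^f$. So by \eqref{shape}, up to units of $A_1$,
\begin{equation}\label{euler}
E_t(1)=e(V_\w),\qquad E_t(q)=e(V'_\w).
\end{equation}
Let $\mathcal J_\w(\vartheta)\subset A_1$ be the ideal generated by the values at $Y=1$ of the Laurent polynomials $E_tZ$. Let $\fj_\w\subset\mathbb Z[u]$ be the preimage of $\bigcap_\vartheta\mathcal J_\w(\vartheta)$. For the empty word, $\fj_\w=\mathbb Z$. When terms of a word are moved or deleted, they keep their variables.

\begin{proposition}\label{rel}
\begin{enumerate}
\item If $\w'$ is $\w$ without its first term, then $e(V_\w/V_{\w'})\,\fj_{\w'}\subset\fj_\w$.
\item If $\w'$ is $\w$ without its last term, then $e(\ker(V'_\w\to V'_{\w'}))\,\fj_{\w'}\subset\fj_\w$.
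\item If $\rho_{a-1}\not\simeq\rho_a$ and $\w'$ is obtained by exchanging them, then
\[
e(\Hom_{W_F}(\nu\rho_{a-1},\rho_a))\,\fj_{\w'}\subset\fj_\w .
\]
\item If $\rho_{a-1}\simeq\rho_a$, then $\fj_\w$ is stable under $\partial=(1-s)/(u_a-u_{a-1})$, where $s$ exchanges $u_{a-1}$ and $u_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from \eqref{LR} and \eqref{euler}. For the others, write $\rho,\rho'$ and $t,t'$ for the terms and variables of indices $a-1,a$. Consider the families over $\Lambda[t^{\pm1},t'^{\pm1}]$
\[
\W=\W_\Lambda(\tilde\rho)\{t\}\times\W_\Lambda(\tilde\rho')\{t'\},\qquad\W'=\W_\Lambda(\tilde\rho')\{t'\}\times\W_\Lambda(\tilde\rho)\{t\}.
\]

(3) Put $\kappa=E(t/t',\nu\tilde\rho\otimes\tilde\rho'^\vee)$ and $\kappa'=E(t'/t,\tilde\rho'\otimes\tilde\rho^\vee)$. Over $\C$, the standard intertwining operator from the second induced representation to the first becomes regular after multiplication by $\kappa'$. Its local coefficient is the Rankin-Selberg $\gamma$-factor, which is $\kappa'/\kappa$ up to a unit \cite{Sh}. So the regularized operator multiplies Jacquet integrals by $\kappa$, up to a unit. Hence $\kappa\W'\subset\C\cdot\W$.

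The Jacquet integral is injective on the reduction of the first induced family, because its general fiber is irreducible by (W1). A section that is primitive over $\Lambda$ thus has a Jacquet integral with nonzero reduction. It follows that every member of $\C\cdot\W$ with integral values lies in $\W$. So $\kappa\W'\subset\W$.

The reduction of $\kappa$ is $1-(t/t')^{f(\rho)}$ if $\rho'\simeq\nu\rho$, and a unit of $A_1$ otherwise. Reducing, and taking the product with the remaining terms of $\w$, gives (3).

(4) Take $\tilde\rho'=\tilde\rho$ and put $f=f(\rho)$. The space $\W$ contains a function with value $1$ at the identity. By the bottom step of the Bernstein-Zelevinsky filtration, it contains a function $W$ with $W(1)=1$ whose restriction to the mirabolic subgroup is compactly supported modulo $N$ and independent of $t,t'$. For general complex $t,t'$, the induced representation is irreducible and depends only on the unordered pair $\{t^f,t'^f\}$. Restriction to the mirabolic subgroup is injective on its Whittaker model. So the values of $W$ are symmetric Laurent polynomials in $t^f,t'^f$.

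Since $\St(\rho)\times\St(\rho)$ is irreducible, Nakayama's lemma shows that the reduction of $W$ generates the reduced family localized at $t=t'=1$. The polynomial $E_t$ is also a symmetric function of $t^f,t'^f$. Hence $\mathcal J_\w(\vartheta)$ has generators that are symmetric Laurent polynomials in $t^f,t'^f$, with coefficients in the other variables. Let $A_1'\subset A_1$ be the local ring in $t^f,t'^f$ and the other variables. By faithful flatness, the same elements generate $\mathcal J_\w(\vartheta)\cap A_1'$. This ideal is stable under $\partial$, which preserves $A_1'$ and is linear over symmetric elements.
\end{proof}

\subsection{Equivariant cycle classes}
Write $M,V,V',\fu$ for $M_\w,V_\w,V'_\w,\fu_\w$, and $M_{\ge a}=\bigoplus_{b\ge a}\rho_b$. Let $H\supset T$ be the group of $W_F$-automorphisms of $M$ preserving this flag. It is a Borel subgroup of a product of general linear groups over $R$. The space $V$ is a product of spaces of rectangular, symmetric and alternating matrices, acted on by disjoint sets of factors. So $H$ has finitely many orbits on $V$.

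For $S\subset V$ put
\[
\X_\w(S)=\{(U,\phi)\in\fu\times S:U\phi=0\}.
\]
If $O$ is an $H$-orbit, $\X_\w(O)$ is a vector bundle over $O$. We use $T$-equivariant Chow groups, which agree with the $H$-equivariant ones on $H$-varieties \cite{EG,Br}. For a class $c$ on a closed invariant subset of $\fu\times V$, let $p(c)\in\mathbb Z[u]$ be its direct image in the Chow group of $\fu\times V$.

\begin{proposition}\label{class}
For every $H$-orbit $O\subset V$ there is an equivariant class $c$ on $\X_\w(\overline O)$, of dimension $\dim\X_\w(O)$, which restricts to the fundamental class of $\X_\w(O)$ and satisfies $p(c)\in\fj_\w$.
\end{proposition}

\begin{proof}
We use induction on the length $k$ of $\w$, the case $k=0$ being trivial. View $\phi\in O$ as a symmetric map $M^\vee\to M$.

\emph{Case 1: $\phi$ is invertible.} Let $\w'$ be $\w$ without its last term, so that $M_{\w'}=M/\rho_k$. Let $O'$ be the image of $O$ in $V_{\w'}$, and $c'$ its class. Let $S$ and $S'$ be the kernels of $V\to V_{\w'}$ and $V'\to V'_{\w'}$. Since $\phi$ is invertible and $2\ne0$ in $R$, the map $x\mapsto(x\otimes1+1\otimes x)\phi$ gives surjections
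\[
\Hom_{W_F}(M,\rho_k)\to S,\qquad\Hom_{W_F}(\nu M,\rho_k)\to S'.
\]
The first shows that $O$ is open and dense in the preimage of $O'$.

Pull $c'$ back along the linear projection $\fu\times V\to\fu_{\w'}\times V_{\w'}$. On the preimage of $\X_{\w'}(\overline{O'})$, the function $(U,\phi)\mapsto U\phi$ has values in $S'$, and its zero locus is $\X_\w(\overline O)$. Let $c$ be the refined intersection with this zero locus. By the second surjection, the equations are linear and independent on each fiber over $O$. So $c$ restricts to the fundamental class. Finally $p(c)=e(S')p(c')$ lies in $\fj_\w$ by Proposition \ref{rel}(2).

\smallskip
If $\phi$ is not invertible, let $a$ be the least index such that $M'=\im\phi+M_{\ge a+1}\neq M$. We use a second induction on $a$, over all words of length $k$. By minimality, $M'$ is a complement to $\rho_a$ containing $M_{\ge a+1}$. After moving $\phi$ by $H$, we may assume that $M'=\bigoplus_{b\ne a}\rho_b$. Then $\phi\in\Sym M'$.

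\emph{Case 2: $a=1$.} Let $\w'$ be $\w$ without its first term. Then $O$ is an orbit in $V_{\w'}$, and
\[
\X_\w(\overline O)=\X_{\w'}(\overline O)\times\Hom_{W_F}(\nu\rho_1,M).
\]
Let $c$ be the pullback of the class $c'$ for $\w'$. Then $p(c)=e(V/V_{\w'})p(c')$, and Proposition \ref{rel}(1) applies.

\emph{Case 3: $a>1$ and $\rho_{a-1}\not\simeq\rho_a$.} Let $\w'$ be obtained by exchanging these two terms. This leaves $H,V,O$ unchanged and lowers $a$, so we have a class $c'$ on $\X_{\w'}(\overline O)$. The subspace $\fu_0=\fu\cap\fu_{\w'}$ is defined in $\fu_{\w'}$ by the vanishing of the component $\nu\rho_a\to\rho_{a-1}$. It is defined in $\fu$ by the vanishing of the component $\nu\rho_{a-1}\to\rho_a$.

Every element of $\Hom_{W_F}(\nu\rho_a,\rho_{a-1})$ kills $\phi$. So $\fu_0\times V$ meets $\X_{\w'}(O)$ transversally. On the other hand, an element of $\fu$ that kills $\phi$ preserves $\im\phi$, hence preserves $M'$, and so lies in $\fu_0$. The intersection is therefore exactly $\X_\w(O)$.

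Let $c$ be the refined intersection of $c'$ with $\fu_0\times V$, pushed forward to $\X_\w(\overline O)$. Then $p(c)=e(\fu/\fu_0)p(c')$, and Proposition \ref{rel}(3) applies.

\emph{Case 4: $a>1$ and $\rho_{a-1}=\rho_a$.} Let $P\supset H$ be the stabilizer of the flag with $M_{\ge a}$ omitted, so that $P/H\simeq\mathbb P^1$. It preserves $\fu$ because $\nu\rho_a\not\simeq\rho_a$. Let $s\in P$ exchange the two summands, and put $O'=Hs\phi$. Its index is smaller than $a$, so it has a class $c'$.

The root subgroup $1+\Hom_{W_F}(\rho_a,\rho_{a-1})$, which is opposite to $H$, fixes $\phi$. So $O$ is dense in $P\phi$, and we get a proper map $P\times^H\overline{O'}\to\overline O$. The formula
\[
\phi_1\longmapsto(\im\phi_1+M_{\ge a+1})\cap M_{\ge a-1}
\]
defines a $P$-equivariant morphism $P\phi\to P/H$ that sends $s\phi$ to the base point $M_{\ge a}$. So the proper map is birational, and by equivariance it is an isomorphism over $O$. Its base change $P\times^H\X_\w(\overline{O'})\to\X_\w(\overline O)$ is then an isomorphism over $\X_\w(O)$.

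Let $c$ be the direct image of the class induced from $c'$. Then $p(c)=\pm\partial p(c')$ by \cite[\S6]{Br}, and Proposition \ref{rel}(4) applies.
\end{proof}

\subsection{Proof of the equality}

\begin{proposition}\label{lower}
For every word $\w$ and every theta datum, some integral of $\pi_\w$ has a pole at $Y=1$ of order at least $\operatorname{ord}_{X=1}E_\w(X)$.
\end{proposition}

\begin{proof}
Let $\fu^\circ\subset\fu$ be the open set on which $\dim\ker(U|_V)$ is minimal. The part $\X^\circ$ of $\X_\w(V)$ above $\fu^\circ$ is a vector bundle over $\fu^\circ$, so it is irreducible. Choose the orbit $O$ for which $\X_\w(O)\cap\X^\circ$ is dense in $\X^\circ$. This intersection is open in both varieties, so they have the same dimension. The class $c$ of Proposition \ref{class} thus restricts to an integer multiple of $[\X^\circ]$. Restricting further to the intersection shows that the integer is $1$.

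Group the summands of $M$ according to the value $f$ of $f_a$. Every $U\in\fu$ preserves this decomposition, and correspondingly $V=\bigoplus_fV_f$. Fix a general $U\in\fu^\circ$ and put $h_f=\dim\ker(U|_{V_f})$. The subtorus of $T$ that scales each group by a single character $y_f$ acts trivially on $\fu$. Restricting to this subtorus and to the fiber $\{U\}\times V$, we obtain
\[
p(c)\big|_{u_a=y_{f_a}}=e(V/\ker U)=\prod_f(2y_f)^{\dim V_f-h_f}.
\]

Now specialize every $t_a$ to $Y$, so that $u_a$ becomes $y_{f_a}$ with $y_f=(Y^f-1)/(Y^f+1)$. This maps $\mathcal J_\w(\vartheta)$ into $E(X,\Sym M)$ times the ideal of integrals of $\pi_\w$, localized at $Y=1$. By \eqref{euler}, $E(X,\Sym M)$ is there a unit multiple of $\prod_fy_f^{\dim V_f}$. Since $p(c)\in\fj_\w$ and $2\neq0$ in $R$, the localized ideal contains $\prod_fy_f^{-h_f}$. This has a pole of order $\sum_fd_fh_f$, where $d_f=\operatorname{ord}_{Y=1}(Y^f-1)$.

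The generalized $1$-eigenspace of $\Fr$ on $(\Sym M)^{I_F}$ lies in the sum of the spaces $(\rho_a\otimes\rho_b)^{I_F}$ with $\rho_b\simeq\rho_a^\vee$. On such a space $\Fr^{f_a}=1$. So on the kernel of $U$ in the part of this eigenspace belonging to $f$, the operator $\Fr$ has $h_f$ Jordan blocks, each of size at most $d_f$. Hence $\operatorname{ord}_{X=1}E_\w\le\sum_fd_fh_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{hered} and Proposition \ref{upper}, the integrals span a fractional ideal that contains $1$ and lies in $L(X,\Sym(M,U))R[Y^{\pm1}]$. It remains to show that the full order of the pole is attained at each point of $R^\times$. After an unramified twist, we may take the point to be $Y=1$. Orders in $X$ and in $Y$ agree there.

Use (W1) to factor each $\pi_i$. A factor $\St(C^{\oplus m})$ commutes with each $\St(M_i^b)$ and with the factors belonging to other cycles, again by (W1). Move the factors with $E_C(1)\ne0$ to the left end, and those with $E_C(1)=0$ to the right end. The product in the middle has the Whittaker model of $\pi_\w$. By Proposition \ref{lower}, it has a pole of order at least $\operatorname{ord}_{X=1}E_\w$, for every theta datum.

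Restore the factors on the right one at a time. Since $\nu C\simeq C$, we have $E(X,C\otimes M')=E(qX,C\otimes M')$ for every $M'$. So by Lemma \ref{cycle}(1), appending $\St(C^{\oplus m})$ multiplies $\gamma$ by $(E_C(X)/E_C(qX))^m$, and $E_C(q)\ne0$. By the second inclusion of \eqref{LR}, our lower bound for the order of the pole increases by $m\operatorname{ord}_{X=1}E_C$. By the first inclusion, restoring the factors on the left preserves the bound.

The pole therefore has order at least $\operatorname{ord}_{X=1}\bigl(E_\w\prod_jE_{C_j}\bigr)$. By Lemma \ref{general}, this is the order of the pole of $L(X,\Sym(M,U))$.
\end{proof}

\end{document}
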